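\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\bi}[2]{(#1\;\,#2)}
\newcommand{\ito}{\dashrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\iS}[1]{\textup{\textbf{(iS#1)}}}

\begin{document}

\title[Schreier extensions and imaginary isomorphisms]{Intrinsic Schreier split extensions\\ and imaginary isomorphisms}
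\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Montoli, Rodelo and Van der Linden that a regular unital category with binary coproducts, functorial projective covers and a natural imaginary splitting is $\s$-protomodular for the class $\s$ of intrinsic Schreier split epimorphisms.

The class $\s$ consists of the points at which a certain natural transformation between finite-limit-preserving functors is invertible. Its stability properties follow without constructing any Schreier retraction.
\end{abstract}


\maketitle

\section{Introduction}

Among the split epimorphisms of monoids, the Schreier ones are those which arise from actions~\cite{Patchkoria}. Bourn, Martins-Ferreira, Montoli and Sobral showed that they share much of the homological behaviour of split epimorphisms of groups~\cite{SchreierBook,BMMS}, and axiomatised this behaviour in the notion of an $\s$-protomodular category~\cite{SchreierBook,S-proto}. Martins-Ferreira and Montoli extended the example of monoids to all J\'onsson--Tarski varieties~\cite{MM}.

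Montoli, Rodelo and Van der Linden~\cite{MRV} then freed the theory from elements. Using the \emph{imaginary morphisms} of Bourn and Z.~Janelidze~\cite{AMO,BJ}, they defined \emph{intrinsic Schreier split epimorphisms} by two equations on an imaginary retraction. Their main result~\cite[Corollary~6.5]{MRV} says that these form a class $\s$ for which the ambient category is $\s$-protomodular. In the sequel~\cite{MRV2}, they rewrote the two equations in a co-Kleisli category, noted that the canonical functor to that category preserves limits, and dropped the projectivity of the covers. We use these observations below. The $\s$-protomodularity theorem itself is quoted there from~\cite{MRV}.

The proof in~\cite{MRV} treats pullbacks, binary products and equalisers separately. In each case a retraction is constructed and both equations are verified. For equalisers one also needs morphisms to commute with retractions, which in turn rests on the calculation showing that retractions are unique.

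Our purpose is to make these verifications unnecessary. Every split epimorphism $X\rightleftarrows Y$ with kernel $K$, Schreier or not, has a natural imaginary morphism $\varphi\colon K\times Y\ito X$, and the two equations say exactly that $\varphi$ is invertible. For monoids and unitary magmas this is a familiar bijection; see~\cite{SchreierBook} and~\cite[Lemma~1.6]{GJS}. What we add is its use as a natural transformation with values in the co-Kleisli category. Since a limit of isomorphisms is an isomorphism, all finite limits are dealt with at once, and change of base is one of those limits.

The whole proof of the main theorem (Theorem~\ref{main}) consists of Lemma~\ref{phi} and Propositions~\ref{criterion}, \ref{strong}, \ref{limits} and~\ref{pullbacks}. It uses no result from~\cite{MRV,MRV2}, nor the special case of varieties. We also give short proofs of the two companion theorems of~\cite{MRV}, on monoids (Theorem~\ref{monoids}) and on special objects (Theorem~\ref{independence}).

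\section{Schreier split extensions of algebras}\label{algebras}

We begin with the classical notion~\cite{SchreierBook,MM}, which motivates the argument. A \defn{J\'onsson--Tarski variety} has a unique constant $0$ and a binary term $+$ with $x+0=x=0+x$. Monoids are an example. Consider homomorphisms
\begin{equation}\label{point}
\xymatrix@C=3.5em{K \ar[r]_-{k} & X \ar@<-.5ex>[r]_-{f} & Y, \ar@<-.5ex>[l]_-{s}}
\qquad fs=1_Y,\quad k=\ker(f).
\end{equation}
The pair $(f,s)$ is a \defn{Schreier} (or \defn{right homogeneous}) split epimorphism when each $x\in X$ equals $k(a)+sf(x)$ for exactly one $a\in K$. Using $sf(x)+k(a)$ instead defines the \defn{left homogeneous} ones, and \defn{homogeneous} means both.

\begin{remark}\label{bijection}
If $x=k(a)+s(y)$, then $y=f(x)$. Hence $(f,s)$ is a Schreier split epimorphism if and only if the function
\[
K\times Y\to X\colon (a,y)\mapsto k(a)+s(y)
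\]
is bijective. Likewise, it is left homogeneous if and only if $(a,y)\mapsto s(y)+k(a)$ is bijective.
\end{remark}

\section{Points and $\s$-protomodularity}

Let $\C$ be pointed and finitely complete. A \defn{point} in $\C$ is a pair $(f,s)$ as in~\eqref{point}. It is \defn{strong} if every monomorphism into $X$ through which both $k$ and $s$ factor is an isomorphism. Its \defn{pullback} along $h\colon Z\to Y$ is the point
\[
(\pi_Z,\langle 1_Z,sh\rangle)\colon Z\times_YX\rightleftarrows Z.
\]

A morphism of points $(f,s)\to(f',s')$ is a pair $(g\colon X\to X',\ h\colon Y\to Y')$ with $f'g=hf$ and $gs=s'h$. It restricts to a morphism $\widetilde g\colon K\to K'$ with $k'\widetilde g=gk$. The resulting category $\Pt(\C)$ is a category of diagrams in $\C$, so its finite limits are computed componentwise. Thus the functors $\Pt(\C)\to\C$ which send~\eqref{point} to $X$ and to $Y$ preserve finite limits. As limits commute with limits, so do those which send it to $K$ and to $K\times Y$.

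\begin{definition}[{\cite[Definition~8.1.1]{SchreierBook}}]\label{S-proto}
For a class of points $\s$, the category $\C$ is \defn{$\s$-protomodular} if the members of $\s$ are strong, $\s$ is closed under finite limits in $\Pt(\C)$, and $\s$ is stable under pullbacks along arbitrary morphisms of $\C$.
\end{definition}

\section{The category of imaginary morphisms}\label{imaginary}

In this section we fix the setting. From now on, $\C$ is a pointed finitely complete category with binary coproducts, equipped with:
\begin{itemize}
\item a comonad $(P,\delta,\varepsilon)$ for which each $\varepsilon_X\colon P(X)\to X$ is an extremal epimorphism, so that it factors through no proper subobject of $X$;
\item a \defn{natural imaginary splitting}, that is, morphisms $t_{A,B}\colon P(A\times B)\to A+B$, natural in $A$ and $B$, such that
\begin{equation}\label{splitting}
r_{A,B}t_{A,B}=\varepsilon_{A\times B}.
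\end{equation}
\end{itemize}
Here $\bi{u}{v}$ denotes the morphism out of a coproduct with components $u$ and $v$, and $r_{A,B}=\bi{\langle 1_A,0\rangle}{\langle 0,1_B\rangle}\colon A+B\to A\times B$.

This includes the setting of~\cite{MRV}. There $\C$ is moreover regular and unital, and the comonad gives \defn{functorial projective covers}: each $P(X)$ is projective and each $\varepsilon_X$ is a regular (hence extremal) epimorphism.

An \defn{imaginary morphism} $a\colon A\ito B$ is a morphism $a\colon P(A)\to B$ of $\C$. These are the arrows of the co-Kleisli category $\C_P$, in which the identity on $A$ is $\varepsilon_A$ and composition is given by
\[
b\circ a=bP(a)\delta_A.
\]
We reserve $\circ$ for $\C_P$ and juxtaposition for $\C$. The canonical functor $I\colon\C\to\C_P$ is the identity on objects and sends $u\colon A\to B$ to $\ol u=u\varepsilon_A$. The counit laws and the naturality of $\varepsilon$ give
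\begin{equation}\label{mixed}
\ol v\circ a=va\qquad\text{and}\qquad a\circ\ol u=aP(u).
\end{equation}

By the first of these equalities, the functors $\C_P(W,I(-))$ and $\C(P(W),-)$ coincide for every object $W$. Hence \emph{$I$ preserves limits}, a standard fact also recorded in~\cite[Section~3]{MRV2}. In particular, $A\times B$ is a product in $\C_P$, with projections $\ol{\pi_A}$ and $\ol{\pi_B}$, and with the pairing $\langle a,b\rangle$ formed as in $\C$.

\begin{example}\label{varieties}
In a J\'onsson--Tarski variety, let $P(X)$ be the free algebra on generators $[x]$ for $x\in X$, with $\varepsilon_X[x]=x$ and $\delta_X[x]=[[x]]$. Restriction to generators identifies $\C_P$ with the category of algebras and arbitrary functions. The \defn{direct} and \defn{twisted} natural imaginary splittings of~\cite{MRV} are
\[
t^d_{A,B}[(a,b)]=\iota_A(a)+\iota_B(b)
\qquad\text{and}\qquad
t^w_{A,B}[(a,b)]=\iota_B(b)+\iota_A(a),
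\]
where $\iota_A$ and $\iota_B$ are the coproduct inclusions.
\end{example}

\section{Intrinsic Schreier points and their comparison morphisms}

In this section we prove the intrinsic form of Remark~\ref{bijection}, starting from the original definition.

\begin{definition}[{\cite[Definition~5.1]{MRV}}]
A point~\eqref{point} in $\C$ is an \defn{intrinsic Schreier point} (or \defn{intrinsic Schreier split epimorphism}) when some $q\colon P(X)\to K$, its \defn{imaginary retraction}, satisfies
\begin{itemize}
\item[\iS1] $\bi{kq}{sf\varepsilon_X}\,t_{P(X),P(X)}\,P(\langle 1_{P(X)},1_{P(X)}\rangle)\,\delta_X=\varepsilon_X$;
\item[\iS2] $q\,P(\bi{k}{s})\,P(t_{K,Y})\,\delta_{K\times Y}=\pi_K\varepsilon_{K\times Y}$.
\end{itemize}
\end{definition}

We define the \defn{comparison} of an arbitrary point~\eqref{point} to be the imaginary morphism
\[
\varphi=\bi{k}{s}\,t_{K,Y}\colon K\times Y\ito X.
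\]

\begin{lemma}\label{phi}
The comparison lies over $Y$ and is natural in the point:
\begin{itemize}
\item[(a)] $\ol f\circ\varphi=\ol{\pi_Y}$;
\item[(b)] $\ol g\circ\varphi=\varphi'\circ\ol{\widetilde g\times h}$ for each morphism of points $(g,h)\colon(f,s)\to(f',s')$.
\end{itemize}
\end{lemma}
\begin{proof}
Equation~\eqref{splitting} and the naturality of $t$ give, respectively,
\begin{align*}
f\varphi&=\bi{0}{1_Y}\,t_{K,Y}=\pi_Yr_{K,Y}t_{K,Y}=\pi_Y\varepsilon_{K\times Y},\\
g\varphi&=\bi{k'}{s'}(\widetilde g+h)\,t_{K,Y}=\varphi'P(\widetilde g\times h).
\end{align*}
By~\eqref{mixed}, these are (a) and (b).
\end{proof}

\begin{proposition}\label{criterion}
A point is an intrinsic Schreier point if and only if its comparison $\varphi$ is an isomorphism in $\C_P$.
\end{proposition}
\begin{proof}
Take any $q\colon X\ito K$. Since $\bi{kq}{sf\varepsilon_X}=\bi{k}{s}(q+f\varepsilon_X)$ and $t$ is natural, the left-hand side of \iS1 equals
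\[
\bi{k}{s}\,t_{K,Y}\,P(\langle q,f\varepsilon_X\rangle)\,\delta_X=\varphi\circ\langle q,\ol f\rangle.
\]
So \iS1 says that $\varphi\circ\langle q,\ol f\rangle$ is the identity of $X$ in $\C_P$. Next, \iS2 reads $q\circ\varphi=\ol{\pi_K}$. By Lemma~\ref{phi}(a), this says that $\langle q,\ol f\rangle\circ\varphi$ is the identity of $K\times Y$.

Thus the point is an intrinsic Schreier point exactly when $\varphi$ has an inverse of the form $\langle q,\ol f\rangle$. But any inverse $\psi$ has this form, because $\ol{\pi_Y}\circ\psi=\ol f\circ\varphi\circ\psi=\ol f$.
\end{proof}

The next argument is essentially that of~\cite[Proposition~5.2]{MRV}.

\begin{proposition}\label{strong}
Every intrinsic Schreier point is strong.
\end{proposition}
\begin{proof}
If $k$ and $s$ factor through a monomorphism $m$, then so does $\bi{kq}{sf\varepsilon_X}$, and hence so does $\varepsilon_X$ by \iS1. As $\varepsilon_X$ is extremal, $m$ is an isomorphism.
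\end{proof}

\begin{remark}
Propositions~5.3, 5.5 and~5.7 of~\cite{MRV} are not needed below, but they can now be read off. The retraction is unique, since $q=\ol{\pi_K}\circ\varphi^{-1}$. A product projection $K\times Y\to Y$ with section $\langle 0,1_Y\rangle$ is an intrinsic Schreier point, since its comparison is the identity by~\eqref{splitting}. Finally, for a morphism of intrinsic Schreier points, Lemma~\ref{phi}(b) gives $\ol{\widetilde g\times h}\circ\varphi^{-1}=(\varphi')^{-1}\circ\ol g$, whose first component is $\widetilde gq=q'P(g)$.
\end{remark}

The criterion also identifies the intrinsic notion with the classical one.

\begin{theorem}[{\cite[Theorem~5.10 and Remark~5.11]{MRV}}]\label{monoids}
In a J\'onsson--Tarski variety, a point is intrinsic Schreier for $t^d$ if and only if it is a Schreier split epimorphism, and for $t^w$ if and only if it is left homogeneous. A point of monoids is homogeneous if and only if it is intrinsic Schreier for every natural imaginary splitting.
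\end{theorem}
\begin{proof}
By Example~\ref{varieties}, the isomorphisms of $\C_P$ are the bijections. The comparisons for $t^d$ and $t^w$ are the two functions of Remark~\ref{bijection}, so Proposition~\ref{criterion} gives the first sentence.

For the second we check, following~\cite[Proposition~4.7]{MRV}, that monoids admit no other splitting $t$. The coproduct $\N+\N$ is the free monoid on two letters $u$, $v$, and $r_{\N,\N}$ counts the occurrences of each. So $t_{\N,\N}[(1,1)]$ is $uv$ or $vu$ by~\eqref{splitting}. Naturality along the morphisms $\N\to A$ and $\N\to B$ which send $1$ to given elements $a$ and $b$ then forces $t=t^d$ or $t=t^w$, respectively.
\end{proof}

\section{Stability under limits and pullbacks}

We return to the general setting of Section~\ref{imaginary} and establish the two remaining conditions of Definition~\ref{S-proto}.

\begin{proposition}\label{limits}
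The limit in $\Pt(\C)$ of a finite diagram of intrinsic Schreier points is an intrinsic Schreier point.
\end{proposition}
\begin{proof}
By Lemma~\ref{phi}(b), the comparisons form a natural transformation $\varphi\colon F\Rightarrow G$ between the functors
\[
F,G\colon\Pt(\C)\to\C_P,\qquad F(f,s)=I(K\times Y),\quad G(f,s)=I(X).
\]
Both preserve finite limits, since each is a finite-limit-preserving functor $\Pt(\C)\to\C$ followed by $I$. Let $L$ be the limit of a finite diagram $D$ of intrinsic Schreier points. By Proposition~\ref{criterion}, $\varphi D\colon FD\Rightarrow GD$ is an isomorphism of diagrams. By naturality, the isomorphism it induces between their limits is $\varphi_L\colon F(L)\ito G(L)$. So $L$ is an intrinsic Schreier point, again by Proposition~\ref{criterion}.
\end{proof}

\begin{proposition}\label{pullbacks}
The pullback of an intrinsic Schreier point $(f,s)$ along any morphism $h\colon Z\to Y$ is an intrinsic Schreier point.
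\end{proposition}
\begin{proof}
Every identity point $(1_Y,1_Y)$ is an intrinsic Schreier point: by Lemma~\ref{phi}(a), its comparison is the isomorphism $\ol{\pi_Y}\colon 0\times Y\ito Y$. So Proposition~\ref{limits} applies to the diagram
\[
\xymatrix@C=4em{(1_Z,1_Z) \ar[r]^-{(h,h)} & (1_Y,1_Y) & (f,s) \ar[l]_-{(f,1_Y)}}
\]
in $\Pt(\C)$. Its limit, computed componentwise, is $(\pi_Z,\langle 1_Z,sh\rangle)\colon Z\times_YX\rightleftarrows Z$.
\end{proof}

\begin{theorem}[{cf.~\cite[Corollary~6.5]{MRV}}]\label{main}
Let $\C$ be as in Section~\ref{imaginary}, and let $\s$ be its class of intrinsic Schreier points. Then $\C$ is $\s$-protomodular. In particular, this holds whenever $\C$ is regular and unital and has binary coproducts, functorial projective covers and a natural imaginary splitting.
\end{theorem}
\begin{proof}
The three conditions of Definition~\ref{S-proto} are Propositions~\ref{strong}, \ref{limits} and~\ref{pullbacks}.
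\end{proof}

\section{Special objects and protomodular objects}

This last section is not needed for Theorem~\ref{main}. We work in a J\'onsson--Tarski variety, with $\s$ the class of Schreier split epimorphisms.

An object $X$ is \defn{protomodular}~\cite{2Chs} if all pullbacks of all points over $X$ are strong. It is \defn{$\s$-special}~\cite{S-proto} if the point $(\pi_2,\langle 1_X,1_X\rangle)\colon X\times X\rightleftarrows X$ lies in $\s$. The comparison of this point is $(a,y)\mapsto(a+y,y)$. So $X$ is $\s$-special if and only if every translation $a\mapsto a+y$ is bijective, which is the right loop condition of~\cite[Proposition~7.5]{MRV}.

\begin{theorem}[{\cite[Theorem~7.3]{MRV}}]\label{independence}
An $\s$-special object need not be protomodular, and a protomodular object need not be $\s$-special.
\end{theorem}

We use the same two varieties as~\cite{MRV}, and the first example is taken from there. In the second, the terms that prove protomodularity are Johnstone's~\cite{Johnstone}. An explicit algebra replaces the appeal to his result on the number of terms required.

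\begin{proof}
In the variety of unitary magmas, the two-element group $C_2$ has bijective translations, so it is $\s$-special. Let $X=\{0,a,b\}$, where any sum of two non-zero elements is $0$. Define a point $X\rightleftarrows C_2$ by $f(a)=f(b)=1$ and $s(1)=a$. Its kernel and section factor through the proper subalgebra $\{0,a\}$, so $C_2$ is not protomodular.

Next consider Heyting semilattices: meet-semilattices with a top element $\top$ and an operation $\to$ such that $z\leq (x\to y)$ if and only if $z\wedge x\leq y$. The constant is $\top$, and $+$ may be any binary term with unit $\top$, for instance $\wedge$. Given a point~\eqref{point} and $x\in X$, put
\[
y=sf(x),\qquad u=x\to y,\qquad v=(u\to y)\to x.
\]
Then $f(u)=f(v)=\top$, so $u$ and $v$ lie in the kernel. Since $x\wedge u\leq y$, we have $(u\to y)\wedge v=(u\to y)\wedge x=x$. Thus $k(K)$ and $s(Y)$ generate $X$. So every point is strong, and every object is protomodular.

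However, the chain $\bot<m<\top$ is not $\s$-special. The homomorphism $h$ onto $\{\bot,\top\}$ which identifies $m$ with $\top$ satisfies $h(m+\bot)=\top+\bot=\bot$. Hence $m+\bot=\bot=\top+\bot$, and translation by $\bot$ is not injective.
\end{proof}

\end{document}
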